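\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bb}{\bar b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Unimodality for Springer fibers]{Unimodality and log-concavity for Betti numbers of Springer fibers with Jordan blocks of comparable size}
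\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem going back to Fresse, Mansour and Melnikov asks whether the Betti numbers of a type $A$ Springer fiber are unimodal, or even log-concave. We prove unimodality, with finitely many exceptions, for all Jordan types in which each block occupies at least a fixed proportion of the space. In this range log-concavity holds outside a bounded number of top degrees, and it holds in all degrees if unequal block sizes differ by at least a constant. Hence every partition has log-concave Betti numbers after sufficient stretching, and so do almost all partitions with a given number of parts.

The proof is a local limit theorem for a signed sum over the lattice points of a simplex. When some blocks have nearly the same size the signs survive in the limit, and we control them by a Brunn--Minkowski inequality for line bundles on the cotangent bundle of a flag variety.
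\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex. Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell>0)$ be a partition of $n$, and let $X$ be a nilpotent endomorphism of $\CC^n$ with Jordan blocks of sizes $\lambda_i$. The \emph{Springer fiber} $\mathcal{B}_\lambda$ is the variety of complete flags of $X$-stable subspaces of $\CC^n$. It is projective of dimension $d_\lambda=\sum(i-1)\lambda_i$ and has no odd cohomology. We index its Betti numbers both from the bottom and from the top:
$$b_d=b_d(\lambda)\coloneqq\dim H^{2d}(\mathcal{B}_\lambda),\qquad \bb_k\coloneqq b_{d_\lambda-k}.$$
The positive integers $b_0,\ldots,b_{d_\lambda}$ are also the Hilbert function of the Garsia--Procesi ring \cite{DCP81,GP92}, and the coefficients of the Green polynomial that counts the flags over $\mathbb{F}_q$ fixed by a unipotent matrix of type $\lambda$. For $\lambda=(3,2,1)$ they are $1,5,14,24,16$.

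As this example shows, the sequence need not be symmetric or monotone. Springer fibers are usually reducible, so the hard Lefschetz theorem is not available to explain its shape.

\begin{question}[\cite{FMM13}, see also \cite{Gui22}]\label{question:main}
Is $b_0(\lambda),\ldots,b_{d_\lambda}(\lambda)$ unimodal? Is it log-concave, meaning that $b_d^2\ge b_{d-1}b_{d+1}$ for all $d$?
\end{question}

Fresse--Mansour--Melnikov \cite{FMM13} proved unimodality for the families $(a,b)$, $(a,b,1)$, $(a,1^b)$ and $(2^2,1^b)$, in each of which $\lambda_3\le 1$. Gui \cite{Gui22} found that the $S_n$-equivariant strengthening of log-concavity fails, starting with $\lambda=(4,1,1,1)$.

We treat any number of long rows. For $\varepsilon>0$, call $\lambda$ \emph{$\varepsilon$-balanced} if $\lambda_\ell\ge\varepsilon n$.

\begin{thm}[{Sections~\ref{sec:below} and~\ref{sec:top}}]\label{thm:main}
For each $\varepsilon>0$ there is a constant $K$ such that the following hold for every $\varepsilon$-balanced partition $\lambda$ of $n\ge K$.
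\begin{enumerate}
\item\label{it:bulk} We have $\bb_k^{\,2}>\bb_{k-1}\bb_{k+1}$ for $K\le k<d_\lambda$.
\item\label{it:unimodal} The Betti numbers of $\mathcal{B}_\lambda$ are unimodal.
\item\label{it:lc} If each difference $\lambda_i-\lambda_{i+1}$ with $i<\ell$ is either $0$ or at least $K$, then $b_d^2>b_{d-1}b_{d+1}$ for all $0<d<d_\lambda$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item For every partition $\lambda$ and all sufficiently large $m$, the Betti numbers are log-concave for $(m\lambda_1,\ldots,m\lambda_\ell)$ and unimodal for $(\lambda_1+m,\ldots,\lambda_\ell+m)$.
\item For every $\ell$, the proportion of partitions of $n$ into $\ell$ parts that have log-concave Betti numbers tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{cor}

We do not answer Question~\ref{question:main} for all partitions, and our proof does not give an explicit $K$. Removing the balance hypothesis is as hard as the full question: Section~\ref{sec:further} shows that an answer for all but finitely many partitions with $\ell+1$ parts implies the same answer for all partitions with $\ell$ parts.

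\subsection{A signed sum over a simplex}
Let $\Phi=\{e_i-e_j: 1\le i<j\le\ell\}$ be the positive roots of $\GL_\ell$. For $f\in\RR^\Phi$ put
$$|f|\coloneqq\sum_\alpha f_\alpha\in\RR,\qquad \hat f\coloneqq\sum_\alpha f_\alpha\,\alpha\in\RR^\ell .$$
Our starting point is the identity
$$\bb_k=\sum_{f\in\NN^\Phi,\ |f|=k}F(\lambda+\hat f),$$
where $F$ is the Frobenius formula for the dimension of a Specht module, extended with signs to integer vectors. Up to a Vandermonde factor, $F$ is a multinomial coefficient. The sum behaves in three different ways, and we list them from the top degree down.
\begin{enumerate}
\item \textit{Bounded $k$.} The ratios $\bb_k/\bb_0$ converge. Their generating function is a product of geometric series and the Hilbert series of a line bundle on the cotangent bundle of a smaller flag variety (Section~\ref{sec:top}).
\item \textit{Large $k$, with $d_\lambda-k$ of order $n$.} The sum is governed by a point of maximal entropy in the simplex. After an exponential tilt, the Betti numbers in a window of width $\min(k,\sqrt n)$ converge to a profile $G$, and their second differences converge too (Section~\ref{sec:limit}).
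\item \textit{Degrees $d=o(n)$.} The Betti numbers depend only on $n$ and $\ell$, and have a product generating function (Lemma~\ref{lem:low}).
\end{enumerate}

\subsection{Log-concavity of the profile}
In the middle range we need $G$ to be strictly log-concave, and there are two obstacles. If some rows of $\lambda$ are close to each other, then $G$ is the integral of a function that can change sign. We express it through volumes of graded linear series, to which the Brunn--Minkowski inequality applies (Section~\ref{sec:cotangent}). If instead $k=o(\sqrt n)$ and a single root dominates the sum, then $G$ can be constant. In that case we compare consecutive Betti numbers directly.

\begin{rem}
Two ideas that we use are due to others.
\begin{enumerate}
\item[(a)] Deducing exact log-concavity from a local limit theorem after exponential tilting is the method of Odlyzko--Richmond \cite{OR85} for high powers of a polynomial. Our treatment of the degrees $d=o(n)$ follows it closely.
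\item[(b)] The asymptotic log-concavity of multiplicities in a graded domain is due to Okounkov \cite{Ok96}. We use it in the form given by Kaveh--Khovanskii \cite{KK12}.
\end{enumerate}
For limiting shapes of the Betti numbers of related families of varieties, see Hausel--Rodriguez Villegas \cite{HRV15}.
\end{rem}

\section{Preliminaries}
We write $N=\binom{\ell}{2}$, $\rho=(\ell-1,\ldots,1,0)$, $\Delta(u)=\prod_{\alpha\in\Phi}\ip{u}{\alpha}$ and $[m]_q=1+q+\cdots+q^{m-1}$. The forward difference operator is $\nabla$, and $\nabla_\alpha$ is the forward difference along the coordinate vector $\mathbf{e}_\alpha\in\RR^\Phi$. For $\Psi\subset\Phi$, a slice $\{v\in\RR^\Psi:|v|=x\}$ carries Lebesgue measure in all but one of its coordinates. If $\Psi$ has one element, this is a unit point mass.

\subsection{Betti numbers and Specht dimensions}
For $\gamma\in\ZZ^\ell$ with coordinate sum $n$, set
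$$F(\gamma)\coloneqq[z^\gamma]\,(z_1+\cdots+z_\ell)^n\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)=\frac{n!\,\Delta(\gamma+\rho)}{\prod_i(\gamma_i+\rho_i)!},$$
where $1/m!=0$ for $m<0$. This is an alternating function of $\gamma+\rho$. For a partition $\mu$ it is the dimension of the Specht module of shape $\mu$.

\begin{fact}\label{fact:formula}
For every $k\ge0$ we have
\begin{equation}\label{eqn:formula}
\bb_k=\sum_{f\in\NN^\Phi,\ |f|=k}F(\lambda+\hat f).
\end{equation}
\end{fact}
\begin{proof}
The Specht module of shape $\mu$ occurs in $H^{2(d_\lambda-k)}(\mathcal{B}_\lambda)$ with multiplicity $[t^k]K_{\mu\lambda}(t)$, where $K_{\mu\lambda}$ is the Kostka--Foulkes polynomial \cite{HS77,GP92}. This vanishes unless $\mu$ has at most $\ell$ parts, and then by \cite[III.6, Example 4]{Mac95} it equals
$$\sum_{\pi\in S_\ell}\operatorname{sgn}(\pi)\,\#\{f\in\NN^\Phi:|f|=k,\ \lambda+\hat f+\rho=\pi(\mu+\rho)\}.$$
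Multiply by $F(\mu)$ and sum over $\mu$.
\end{proof}

\begin{eg}\label{eg:small}
For $\lambda=(2,1,1)$ the nonzero terms of $\bb_2$ are $F(3,1,0)=3$, $F(4,0,0)=1$ and $F(4,-1,1)=-1$, so $\bb_2=3$. For $\ell=2$ there is only one term,
$$\bb_k=\frac{n!\,(\lambda_1-\lambda_2+2k+1)}{(\lambda_1+k+1)!\,(\lambda_2-k)!},$$
and this is strictly log-concave for $0\le k\le\lambda_2$. We therefore assume $\ell\ge3$ in the proof of Theorem~\ref{thm:main}.
\end{eg}

\begin{lem}\label{lem:low}
If $d\le\lambda_\ell$ then $b_d=[q^d]\,[\ell]_q^{\,n}\prod_{h=1}^{\ell-1}(1-q^h)$.
\end{lem}
\begin{proof}
By \eqref{eqn:formula},
$$\sum_k\bb_kt^k=[z^\lambda]\,(z_1+\cdots+z_\ell)^n\prod_{i<j}\frac{1-z_j/z_i}{1-tz_j/z_i}.$$
Substitute $z_1=1$, $z_{i+1}=qu_iz_i$ and $t=1/q$. Then $b_d$ is the coefficient of $q^d\prod_i u_i^{\lambda_{i+1}+\cdots+\lambda_\ell}$ in $H/\prod_i(1-u_i)$, where
$$H=\Big(\sum_{i=1}^\ell q^{i-1}u_1\cdots u_{i-1}\Big)^n\,\frac{\prod_{j>i}(1-q^{j-i}u_i\cdots u_{j-1})}{\prod_{j>i+1}(1-q^{j-i-1}u_i\cdots u_{j-1})}.$$
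The polynomial $[q^d]H$ has degree at most $d\le\lambda_\ell$ in each $u_i$. So $b_d$ is its value at $u_1=\cdots=u_{\ell-1}=1$, where the fraction telescopes to the stated product.
\end{proof}

\subsection{Log-concave sequences and functions}
We use Pr\'ekopa's theorem \cite{Pr73}: every marginal of a log-concave function on $\RR^m$ is log-concave. We also need strict versions of the fact that convolution preserves log-concavity. Call a power series \emph{strictly log-concave} if all its coefficients $h_j$ are positive and $h_j^2>h_{j-1}h_{j+1}$ for all $j\ge1$.

\begin{fact}\label{fact:series}
The series $(1-yt)^{-1}(1-y't)^{-1}$ is strictly log-concave for $y,y'>0$. Strict log-concavity is preserved under multiplication by $(1-yt)^{-1}$ and by $[m]_t$.
\end{fact}
\begin{proof}
For the first series $h_j^2-h_{j-1}h_{j+1}=(yy')^j$. In general $h_j^2-h_{j-1}h_{j+1}$ is a $2\times2$ minor of the Toeplitz matrix of the series. All such minors of each factor are nonnegative, and the multipliers have constant term $1$. By the Cauchy--Binet formula, multiplication cannot decrease this minor.
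\end{proof}

\begin{lem}\label{lem:exponential}
Let $g$ be smooth on $[0,\infty)$, and positive and log-concave on $(0,\infty)$. Suppose that $g(0)>0$ or that $(\log g)''<0$ on $(0,\infty)$. Then for any $A\in\RR$, the convolution $\tilde g(x)=\int_0^xe^{-Ay}g(x-y)\,dy$ satisfies $(\log\tilde g)''<0$ on $(0,\infty)$.
\end{lem}
\begin{proof}
We have $(\log\tilde g)'=g/\tilde g-A$, and
$$\Big(\frac{\tilde g}{g}\Big)'(x)=\frac{e^{-Ax}g(0)}{g(x)}+\int_0^xe^{-Ay}\,\frac{g(x-y)}{g(x)}\Big(\frac{g'(x-y)}{g(x-y)}-\frac{g'(x)}{g(x)}\Big)dy>0.\qedhere$$
\end{proof}

\begin{defn}
A function $G$ defined near $0$ is \emph{curved} if $G(0)>0$ and there is $c>0$ such that $G(x)G(-x)\le(1-cx^2)G(0)^2$ for all small $x$.
\end{defn}

A smooth positive $G$ is curved exactly when $(\log G)''(0)<0$. The next lemma passes from a curved limit to an exact inequality.

\begin{lem}\label{lem:transfer}
Consider a sequence of numbers $\sigma\to\infty$ and of real functions $T$ on the integers $|j|\le\sigma/2+3$. Suppose that
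\begin{enumerate}
\item[(i)] $\nabla^3T(j)=O(\sigma^{-3})$ uniformly for $|j|\le\sigma/2$, and
\item[(ii)] $T(j)\to G(x)$ whenever $j/\sigma\to x\in(-\frac12,\frac12)$.
\end{enumerate}
If $G$ is curved, then eventually $T(0)^2>T(-1)T(1)$.
\end{lem}
\begin{proof}
Put $T_1=\frac12(T(1)-T(-1))$ and $T_2=T(1)-2T(0)+T(-1)$. By (i),
$$T(j)=T(0)+jT_1+\tfrac12j^2T_2+O(|j|^3\sigma^{-3}).$$
Taking $j=\pm\lfloor\sigma/4\rfloor$ shows that $(\sigma T_1,\sigma^2T_2)$ is bounded. Each of its limit points $(G_1,G_2)$ satisfies $G(x)=G(0)+G_1x+\frac12G_2x^2+O(|x|^3)$, so $G(0)G_2-G_1^2<0$ because $G$ is curved. Now use $T(-1)T(1)-T(0)^2=T(0)T_2-T_1^2+\frac14T_2^2$.
\end{proof}

\section{Line bundles on the cotangent bundle of a flag variety}\label{sec:cotangent}

Divide $\{1,\ldots,\ell\}$ into intervals, which we call \emph{clusters}. Let $L\subset\GL_\ell$ be the corresponding Levi subgroup, with Weyl group $W_0$ and positive roots $\Phi_0\subset\Phi$. Put
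$$\Delta_0(u)=\prod_{\alpha\in\Phi_0}\ip{u}{\alpha},\qquad N_0=\#\Phi_0,\qquad P=2N_0-1 .$$
A vector $\eta\in\RR^\ell$ is \emph{dominant} if it is weakly decreasing on each cluster. In this section we assume $\Phi_0\ne\emptyset$, and we fix a $W_0$-invariant Euclidean norm $\|\cdot\|$ on $\RR^\ell$.

\begin{thm}\label{thm:J}
For dominant $\eta\in\RR^\ell$ and $\theta\ge0$, the function
$$J_\theta(x)\coloneqq\int_{v\in\RR_{\ge0}^{\Phi_0},\ |v|=x}\Delta_0(\eta+\hat v)\,e^{-\theta^2\|\eta+\hat v\|^2/2}\,dv$$
is positive on $(0,\infty)$ and satisfies $(\log J_\theta)''<0$ there.
\end{thm}

Rescaling $v$ by $x$ shows that $J_\theta$ is smooth on $[0,\infty)$.

\begin{eg}\label{eg:J}
If $\Phi_0=\{\alpha\}$ then $J_\theta(x)=(\ip{\eta}{\alpha}+2x)\,e^{-\theta^2\|\eta+x\alpha\|^2/2}$, and the theorem is immediate. For $L=\GL_3$ and $\eta=0$ the integrand is negative near $\hat v=x(1,-1,0)$, so Pr\'ekopa's theorem cannot be applied to it.
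\end{eg}

Let $Y$ be the projectivized cotangent bundle of the flag variety of $L$. It is smooth, irreducible and projective of dimension $P$. For dominant $\eta\in\ZZ^\ell$, let $\mathcal{L}_\eta$ be the line bundle on the flag variety whose sections form the irreducible $L$-module $V_\eta$. For $k\ge0$ set
$$M(\eta,k)\coloneqq H^0\big(Y,\mathcal{L}_\eta\otimes\mathcal{O}(k)\big).$$
Thus $\bigoplus_kM(\eta,k)$ is the space of sections of $\mathcal{L}_\eta$ over the cotangent bundle.

\begin{fact}[Broer \cite{Br93}; for $\eta=0$, Hesselink \cite{He80}]\label{fact:broer}
The multiplicity of $V_\mu$ in $M(\eta,k)$ is
$$\sum_{\pi\in W_0}\operatorname{sgn}(\pi)\,\#\{f\in\NN^{\Phi_0}:|f|=k,\ \eta+\hat f+\rho=\pi(\mu+\rho)\}.$$
\end{fact}

By the Weyl dimension formula, for every $W_0$-invariant function $\varphi$ on $\RR^\ell$ we get
\begin{equation}\label{eqn:broer}
\sum_\mu[M(\eta,k):V_\mu]\,\dim V_\mu\;\varphi(\mu+\rho)=\frac1{\Delta_0(\rho)}\sum_{f\in\NN^{\Phi_0},\ |f|=k}(\Delta_0\varphi)(\eta+\hat f+\rho).
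\end{equation}
The ring $\bigoplus_kM(0,k)$ is the coordinate ring of the nilpotent cone of $L$, so by Kostant \cite{Ko63}
\begin{equation}\label{eqn:kostant}
\sum_k\dim M(0,k)\,t^k=\prod_{m}\frac{[1]_t[2]_t\cdots[m]_t}{(1-t)^{m(m-1)}},
\end{equation}
where $m$ runs over the sizes of the clusters, with repetition.

\begin{lem}\label{lem:increasing}
We have $\dim M(0,k)\le\dim M(\eta,k)<\dim M(\eta,k+1)$.
\end{lem}
\begin{proof}
For the first inequality, multiply by a nonzero element of $M(\eta,0)$. For the second, take linearly independent $s,s'\in M(0,1)$. If the dimensions were equal then $sM(\eta,k)=s'M(\eta,k)$. Multiplication by $s/s'$ would then have an eigenvector, forcing $s/s'$ to be constant on the irreducible variety $Y$.
\end{proof}

A \emph{graded linear series} of a line bundle $\mathcal{L}$ on $Y$ is a graded subalgebra $R\subset\bigoplus_jH^0(Y,\mathcal{L}^{\otimes j})$. Write $\operatorname{v}(R)=\lim_j j^{-P}\dim R_j$ when the limit exists.

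\begin{fact}[\cite{Ok96,KK12}]\label{fact:BM}
Let $R,R',R''$ be graded linear series of $\mathcal{L},\mathcal{L}',\mathcal{L}\otimes\mathcal{L}'$ with $R_jR'_j\subset R''_j$ for all $j$. If all three limits exist and are positive, then
$$\operatorname{v}(R'')^{1/P}\ge\operatorname{v}(R)^{1/P}+\operatorname{v}(R')^{1/P}.$$
\end{fact}
\begin{proof}
Fix a flag valuation on $Y$ with values in $\ZZ^P$. By \cite{KK12}, $\operatorname{v}(R)$ is the volume of the Newton--Okounkov body of $R$ divided by the index in $\ZZ^P$ of the lattice generated by differences of values taken in the same degree. The body of $R''$ contains the Minkowski sum of the other two bodies, and its lattice contains the other two lattices. Apply the Brunn--Minkowski inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
By Example~\ref{eg:J} we may assume $N_0\ge2$. For dominant $\eta$ and $x,r>0$, let $V(\eta,x,r)$ be the integral of $\Delta_0(\eta+\hat v)$ over
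$$\{v\in\RR^{\Phi_0}_{\ge0}:\ |v|=x,\ \|\eta+\hat v\|\le r\}.$$
The function $V$ is homogeneous of degree $P$. It is continuous, because $\|\eta+\hat v\|^2$ is a nonconstant polynomial on the simplex and so has level sets of measure zero.

Suppose that $\eta$ and $x$ are integral. Let $R_j(\eta,x,r)\subset M(j\eta,jx)$ be the sum of the isotypic components $V_\mu$ with $\|\mu\|\le jr$. Every weight of $V_\mu\otimes V_{\mu'}$ has norm at most $\|\mu\|+\|\mu'\|$. Hence $R(\eta,x,r)$ is a graded linear series, and
$$R_j(\eta,x,r)\,R_j(\eta',x',r')\subset R_j(\eta+\eta',x+x',r+r').$$
Apply \eqref{eqn:broer} to $M(j\eta,jx)$, with $\varphi$ the indicator function of the ball of radius $jr\pm\|\rho\|$. The two left sides bound $\dim R_j$ from above and below, and the right sides are Riemann sums. This gives $\operatorname{v}(R(\eta,x,r))=V(\eta,x,r)/\Delta_0(\rho)$.

So at integral points $V\ge0$, and by Fact~\ref{fact:BM} the function $V^{1/P}$ is superadditive on those where it is positive. By homogeneity and continuity the same holds at all points. Now fix $\eta$ and drop it from the notation. We have shown that
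\begin{equation}\label{eqn:concave}
V\ge0,\quad\{(x,r):V>0\}\text{ is convex,}\quad V^{1/P}\text{ is concave on this set.}
\end{equation}

For bounded $x$ and large $r$ we have $V(x,r)=J_0(x)$. Lemma~\ref{lem:increasing} and \eqref{eqn:kostant} give $J_0(x)\ge cx^P$ with $c>0$ independent of $\eta$, first for integral $(\eta,x)$ and then in general. Thus $J_0^{1/P}$ is positive, concave and unbounded on $(0,\infty)$, so $J_0'>0$. Concavity then gives
$$(\log J_0)''\le-\frac1P\Big(\frac{J_0'}{J_0}\Big)^2<0 .$$

For $\theta>0$ we have
$$J_\theta(x)=\int_0^\infty I(x,r)\,dr,\qquad I(x,r)\coloneqq\theta^2r\,e^{-\theta^2r^2/2}\,V(x,r).$$
Hence $J_\theta>0$, and $I$ is log-concave by \eqref{eqn:concave}. Fix $x_0>0$ and a large $r_0$. Near $(x_0,r_0)$ we have $V=J_0$, so there $\log I$ is smooth with negative definite Hessian. Let $\chi\ge0$ be a smooth bump function supported in this neighborhood, with $\chi(x_0,r_0)>0$. For small $\zeta>0$ the function $I\cdot(1+\zeta(x-x_0)^2\chi)$ is still log-concave. By Pr\'ekopa's theorem so is its marginal $J_\theta(x)+\zeta(x-x_0)^2\int\chi I\,dr$. Differentiating the logarithm twice at $x_0$ gives
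$$(\log J_\theta)''(x_0)\le-\frac{2\zeta}{J_\theta(x_0)}\int(\chi I)(x_0,r)\,dr<0.\qedhere$$
\end{proof}

The group $W_0$ permutes $\Phi\setminus\Phi_0$. We will remove the contribution of these roots from $\Delta_0$ by the identity
\begin{equation}\label{eqn:average}
\frac1{\#W_0}\sum_{\pi\in W_0}\Delta_0(u+\pi u')=\Delta_0(u).
\end{equation}
It holds because the left side is a $W_0$-alternating polynomial in $u$ with top degree part $\Delta_0(u)$.

\section{A local limit theorem for the Betti numbers}\label{sec:limit}

Throughout this section we fix $\ell$ and $\varepsilon,\delta>0$, and a sequence of pairs $(\lambda,k)$ such that
\begin{equation}\label{eqn:setting}
\lambda\text{ is $\varepsilon$-balanced with $\ell$ parts},\qquad k\to\infty,\qquad k\le d_\lambda-\delta n .
\end{equation}
Since $d_\lambda\le\ell n$, we have $n\to\infty$. Limits are taken along the sequence, and we pass to subsequences freely. The letters $c,C$ denote positive constants that do not depend on the term of the sequence.

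\subsection{The point of maximal entropy}

\begin{lem}\label{lem:saddle}
There are $f^*\in\RR_{\ge0}^\Phi$ with $|f^*|=k$ and $q\in(0,1)$ such that, writing
$$\nu\coloneqq\lambda+\hat f^*,\qquad a_\alpha\coloneqq\log(q\nu_i/\nu_j)\quad\text{for }\alpha=e_i-e_j,$$
the following hold.
\begin{enumerate}
\item $\nu_i\ge cn$ for all $i$.
\item $0\le a_\alpha\le C$ and $a_\alpha f^*_\alpha=0$ for all $\alpha$.
\item $1-q\ge ck/n$, and $\ip{\nu}{\alpha}\ge c(1-q)n$ for all $\alpha$.
\item $a_\alpha\ge1-q$ if $\alpha$ is not simple.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $f^*$ to maximize $\sum_i\nu_i\log(n/\nu_i)$ subject to $f^*\ge0$, $|f^*|=k$ and $\nu\ge0$. One feasible point puts weight $(k/d_\lambda)(\lambda_{i+1}+\cdots+\lambda_\ell)$ on $e_i-e_{i+1}$. It gives the vector
$$\nu^\circ=(1-k/d_\lambda)\lambda+(k/d_\lambda)\,ne_1,$$
whose entries are at least $\delta\varepsilon n/\ell$. The entropy has infinite slope where a coordinate vanishes, so all $\nu_i$ are positive. Its derivative at $\nu$ towards $\nu^\circ$ is nonpositive, that is,
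$$\sum_i\nu_i^\circ\log(n/\nu_i)\le\sum_i\nu_i\log(n/\nu_i)\le n\log\ell .$$
This proves (1).

The derivative of the entropy with respect to $f_\alpha$ is $\log(\nu_j/\nu_i)$. It is maximal among all roots whenever $f^*_\alpha>0$, so (2) holds with $q=\max_{i<j}\nu_j/\nu_i$.

We have $\ip{\lambda}{\hat f^*}\ge0$ and $\ip{\rho}{\hat f^*}\ge k$. Using (2),
$$ck^2\le\ip{\hat f^*}{\hat f^*}\le\ip{\nu}{\hat f^*}=(1-q)\sum_{\alpha=e_i-e_j}f^*_\alpha\nu_i .$$
The last sum lies in $(0,kn]$, so $1-q\ge ck/n$. Then $\nu_i-\nu_j\ge(1-q)\nu_i$ completes (3). If $j>i+1$ then $\nu_j/\nu_i\le q^2$, so $a_\alpha\ge\log(1/q)\ge1-q$.
\end{proof}

Fix a root $\alpha_0$ with $f^*_{\alpha_0}>0$, the same along the sequence, so that $a_{\alpha_0}=0$. Our window has width
$$\sigma\coloneqq\min(k,\sqrt n).$$
Let $\varpi_i(m)=\sqrt{2\pi\nu_i}\,e^{-\nu_i}\nu_i^m/m!$ for $m\in\ZZ$. For $f\in\NN^\Phi$ and $\gamma=\lambda+\hat f$, define
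\begin{equation}\label{eqn:w}
w(f)\coloneqq e^{-a\cdot f}\,\frac{\Delta(\gamma+\rho)}{\Delta(\nu)}\prod_{i=1}^\ell\varpi_i(\gamma_i+\rho_i),\qquad S(j)\coloneqq\sum_{|f|=j}w(f).
\end{equation}
Since $\prod_i\nu_i^{-\hat f_i}=q^{|f|}e^{-a\cdot f}$, Fact~\ref{fact:formula} says that $\bb_j$ equals $q^jS(j)$ times a positive number independent of $j$. Therefore
\begin{equation}\label{eqn:goal}
\bb_k^{\,2}>\bb_{k-1}\bb_{k+1}\quad\Longleftrightarrow\quad S(k)^2>S(k-1)S(k+1).
\end{equation}

\subsection{Bounds on the summands}
We need two standard properties of the Poisson distribution. By Stirling's formula, $\varpi_i(m)\to e^{-z^2/2}$ when $(m-\nu_i)/\sqrt{\nu_i}\to z$. Moreover, for all $m\in\ZZ$ and $0\le r\le3$,
\begin{equation}\label{eqn:poisson}
|\nabla^r\varpi_i(m)|\le C\nu_i^{-r/2}\exp\big(-|m-\nu_i|/\sqrt{\nu_i}\big).
\end{equation}
This follows from Cauchy's formula for the coefficients of $(z^{-1}-1)^re^{\nu_i(z-1)}$, taken on the circles $|z|=\exp(\pm\nu_i^{-1/2})$.

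Put $s_\alpha=(a_\alpha+1/\sigma)^{-1}$, so that $s_\alpha\ge c$ and $s_{\alpha_0}=\sigma$.

\begin{lem}\label{lem:majorant}
There is $c_0>0$ such that $U(f)\coloneqq\exp\big(-c_0\sum_\alpha|f_\alpha-f_\alpha^*|/s_\alpha\big)$ has the following properties for $f\in\NN^\Phi$ with $|f|\le3k$.
\begin{enumerate}
\item $|w(f)|\le CU(f)$.
\item If $f_\alpha\ge k/(5N)$, then $|\nabla_\alpha^rw(f)|\le C\sigma^{-r}U(f)$ for $0\le r\le3$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $w=e^{-a\cdot f}w_0$, and let $u$ be the Euclidean length of $\gamma-\nu=\hat f-\hat f^*$. By Lemma~\ref{lem:saddle}(3) each linear factor of $\Delta(\nu)$ is at least $c\sigma$. So an $r$th difference of $\Delta(\gamma+\rho)/\Delta(\nu)$ is at most $C\sigma^{-r}(1+u/\sigma)^N$ in absolute value. Together with \eqref{eqn:poisson} this gives
$$|\nabla_\alpha^rw_0(f)|\le C\sigma^{-r}e^{-cu/\sigma}.$$
(If $\sigma=k$ then $u\le C\sigma$, and the exponential factor is bounded below.) When $f_\alpha\ge k/(5N)$ we also have
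$$|\nabla_\alpha^re^{-a\cdot f}|\le a_\alpha^re^{-a\cdot f}\le Ck^{-r}e^{-a\cdot f/2}.$$
By the Leibniz rule, both claims hold with $\exp(-a\cdot f/2-cu/\sigma)$ in place of $U(f)$.

Lemma~\ref{lem:saddle}(2) gives $a\cdot f=\sum a_\alpha|f_\alpha-f^*_\alpha|$, so it remains to check that
$$\sum_\alpha|f_\alpha-f_\alpha^*|/\sigma\le C(1+a\cdot f+u/\sigma).$$
If $\sigma=k$, the left side is bounded. If $\sigma=\sqrt n\le k$, then $a_\alpha\ge c/\sigma$ for nonsimple $\alpha$ by Lemma~\ref{lem:saddle}(3) and (4), which bounds the nonsimple terms. The simple coordinates of $f-f^*$ are linear functions of $\hat f-\hat f^*$ and the nonsimple coordinates, which bounds the rest.
\end{proof}

On a slice $|f|=j$ the coordinate $f_{\alpha_0}$ is determined by the others. Summing freely over those gives
\begin{equation}\label{eqn:mass}
\sum_{|f|=j}U(f)^{1/2}\le C\prod_{\alpha\ne\alpha_0}s_\alpha .
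\end{equation}

\subsection{The profile}
Pass to a subsequence along which all of the following limits exist:
\begin{gather*}
\sigma a_\alpha\to A_\alpha\in[0,\infty],\qquad f^*_\alpha/\sigma\to B_\alpha\in[0,\infty],\qquad\ip{\nu}{\alpha}/\sigma\to g_\alpha\in(0,\infty],\\
\sigma/\sqrt n\to\theta\in[0,1],\qquad\nu_i/n\to p_i>0 .
\end{gather*}
Let $\Psi=\{\alpha:A_\alpha<\infty\}$, which contains $\alpha_0$. Eventually $f^*$ is supported on $\Psi$, so $\kappa\coloneqq\lim k/\sigma=\sum_{\alpha\in\Psi}B_\alpha$, and $\kappa\ge1$. Put $(u,u')=\sum u_iu'_i/p_i$ and $\|u\|^2=(u,u)$. Define
\begin{equation}\label{eqn:G}
G(x)\coloneqq\int_{h\in\RR^\Psi,\ h\ge-B,\ |h|=x}e^{-A\cdot h-\theta^2\|\hat h\|^2/2}\prod_{\beta\in\Phi}\Big(1+\frac{\ip{\hat h}{\beta}}{g_\beta}\Big)\,dh
\end{equation}
and
$$Z\coloneqq\sigma^{\#\Psi-1}\prod_{\alpha\notin\Psi}(1-e^{-a_\alpha})^{-1}.$$
Note that $Z$ is within a constant factor of the product in \eqref{eqn:mass}.

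\begin{thm}\label{thm:limit}
The functions $T(j)=S(k+j)/Z$ satisfy hypotheses (i) and (ii) of Lemma~\ref{lem:transfer}, with $G$ given by \eqref{eqn:G}.
\end{thm}
\begin{proof}
(i) Choose smooth compactly supported functions $\chi_\alpha$ on $\RR^\Phi$ that sum to $1$ on $\{v\ge0:\frac13\le|v|\le2\}$, with $\chi_\alpha$ supported where $v_\alpha>1/(4N)$. Put $w_\alpha(f)=\chi_\alpha(f/k)w(f)$. The map $f\mapsto f+\mathbf{e}_\alpha$ identifies the slice $|f|=j$ with the part of the slice $|f|=j+1$ where $f_\alpha>0$, and $w_\alpha$ vanishes when $f_\alpha\le3$. So for $|j-k|\le\sigma/2$ there are no boundary terms in
$$\nabla^3S(j)=\sum_\alpha\sum_{|f|=j}\nabla_\alpha^3w_\alpha(f).$$
By Lemma~\ref{lem:majorant}(2) and the Leibniz rule, each summand is $O(\sigma^{-3}U(f))$. Now apply \eqref{eqn:mass}.

(ii) Let $j/\sigma\to x$, and fix a large $Q$. By Lemma~\ref{lem:majorant}(1) and \eqref{eqn:mass}, the terms of $S(k+j)$ with $|f_\alpha-f_\alpha^*|>Qs_\alpha$ for some $\alpha$ contribute $O(e^{-c_0Q/2}Z)$. In the remaining terms $f_\alpha=o(\sigma)$ for $\alpha\notin\Psi$, and $h_\alpha\coloneqq(f_\alpha-f_\alpha^*)/\sigma$ is bounded for $\alpha\in\Psi$. Thus $|h|=x+o(1)$ and $\gamma-\nu=\sigma\hat h+o(\sigma)$.

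By \eqref{eqn:w} and Stirling's formula, uniformly over these terms,
$$w(f)=\big(I(h)+o(1)\big)\prod_{\alpha\notin\Psi}e^{-a_\alpha f_\alpha},$$
where $I$ is the integrand of \eqref{eqn:G}. Fix the coordinates outside $\Psi$. The sum over the others, divided by $\sigma^{\#\Psi-1}$, is a Riemann sum for a truncation of \eqref{eqn:G}. The domain of that integral has nonempty interior in its slice, as $x+\kappa>0$. Summing next over the coordinates outside $\Psi$ gives the remaining factors of $Z$, up to a relative error $O(e^{-cQ})$. Finally let $Q\to\infty$. The integral converges absolutely because $|I(h)|\le C\exp(-c\sum|h_\alpha|)$ on its domain, by Lemma~\ref{lem:majorant}(1).
\end{proof}

\section{Log-concavity below the top degrees}\label{sec:below}

We now prove Theorem~\ref{thm:main}\eqref{it:bulk}. In the first two subsections we keep the setting of Section~\ref{sec:limit}, and put
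$$\Phi_0\coloneqq\{\alpha\in\Phi:g_\alpha<\infty\}.$$
Since $\nu$ is decreasing, $\Phi_0$ is the set of positive roots attached to a division into clusters. The $p_i$ are constant on each cluster, so $\|\cdot\|$ is $W_0$-invariant. Observe also that if $\theta=0$ then eventually $\sigma=k$, and so $\kappa=1$.

\subsection{Curved profiles}

\begin{prop}\label{prop:curved}
The profile $G$ is curved, unless $\Phi_0=\emptyset$, $\theta=0$ and $\Psi=\{\alpha_0\}$.
\end{prop}
\begin{proof}
\textit{Case 1: $\Phi_0=\emptyset$ and $\theta>0$.} As $a_{\alpha_0}=0$, we have $1-q\ge\ip{\nu}{\alpha_0}/n$. Hence
$$\sigma(1-q)\ge\frac{\sigma^2}{n}\cdot\frac{\ip{\nu}{\alpha_0}}{\sigma}\to\infty,$$
and $\Psi$ consists of simple roots by Lemma~\ref{lem:saddle}(4). These are linearly independent, so $\theta^2\|\hat h\|^2/2-c|h|^2$ is a convex function of $h$ for some $c>0$. The product in \eqref{eqn:G} equals $1$. Thus $G(0)>0$, and $e^{cx^2}G(x)$ is log-concave by Pr\'ekopa's theorem.

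\smallskip
\textit{Case 2: $\Phi_0=\emptyset$, $\theta=0$ and $\#\Psi\ge2$.} Substitute $v=h+B$. Up to a positive factor, $G(x)$ is the value at $1+x$ of the convolution of the functions $e^{-A_\alpha y}$ on $[0,\infty)$, for $\alpha\in\Psi$. Apply Lemma~\ref{lem:exponential} repeatedly.

\smallskip
In the remaining cases $\Phi_0\ne\emptyset$. Since $\ip{\nu}{\alpha}\ge ck$ for all $\alpha$, this forces $\kappa<\infty$, and so $\nu=\lambda+O(\sigma)$. Subtract from each $\lambda_i$ the smallest part in its cluster and divide by $\sigma$. Along a subsequence the result converges to a dominant vector $\eta$, and $g_\beta=\ip{\eta+\hat B}{\beta}$ for $\beta\in\Phi_0$. With $v=h+B$, the product in \eqref{eqn:G} is therefore a positive multiple of $\Delta_0(\eta+\hat v)$.

\smallskip
\textit{Case 3: $\Phi_0\ne\emptyset$ and $\theta>0$.} For $\alpha=e_i-e_j$, the limit of $\sigma\log(\nu_i/\nu_j)$ is $\theta^2(\eta+\hat B,\alpha)$ if $\alpha\in\Phi_0$, and is infinite otherwise. The smallest of these limits is $b\coloneqq\lim\sigma\log(1/q)$. So $\Psi=\Phi_0$ and $A_\alpha=\theta^2(\eta+\hat B,\alpha)-b$. On the slice $|h|=x$ we can complete the square:
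$$A\cdot h+\tfrac12\theta^2\|\hat h\|^2=\tfrac12\theta^2\|\eta+\hat v\|^2-\tfrac12\theta^2\|\eta+\hat B\|^2-bx .$$
Hence $G(x)$ is a positive multiple of $e^{bx}J_\theta(\kappa+x)$, which is curved by Theorem~\ref{thm:J}.

\smallskip
\textit{Case 4: $\Phi_0\ne\emptyset$ and $\theta=0$.} Now $\sigma\log(\nu_i/\nu_j)\to0$ for $i,j$ in the same cluster, and so $\sigma\log q\to0$. Thus $A_{e_i-e_j}=\lim\sigma\log(\nu_i/\nu_j)$ vanishes on $\Phi_0$ and depends only on the clusters of $i$ and $j$. In particular $\Psi\supset\Phi_0$, and both the set $\Psi\setminus\Phi_0$ and the function $A$ on it are $W_0$-invariant.

Write $v=v'+v''$ with $v'$ supported on $\Phi_0$ and $v''$ on $\Psi\setminus\Phi_0$. Averaging over the action of $W_0$ on $v''$ and using \eqref{eqn:average}, we may replace $\Delta_0(\eta+\hat v)$ by $\Delta_0(\eta+\hat v')$ in the integral. So, up to a positive factor, $G(x)$ is the value at $1+x$ of the convolution of $J_0$ with the functions $e^{-A_\alpha y}$ for $\alpha\in\Psi\setminus\Phi_0$. This is curved by Theorem~\ref{thm:J} and Lemma~\ref{lem:exponential}.
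\end{proof}

\subsection{A single dominant root}
In the excluded case $G$ is constant. However, all terms of $S$ are then positive, and we can compare consecutive sums by translating along $\mathbf{e}_{\alpha_0}$.

\begin{prop}\label{prop:flat}
If $\Phi_0=\emptyset$, $\theta=0$ and $\Psi=\{\alpha_0\}$, then eventually $S(k)^2>S(k-1)S(k+1)$.
\end{prop}
\begin{proof}
Put $D=\ip{\nu}{\alpha_0}$ and $\tau=1/n+1/D^2$. The hypotheses say that
$$k^2\tau\to0,\qquad ka_\alpha\to\infty\quad\text{for }\alpha\ne\alpha_0 .$$
Since $D\le(1-q)n$, Lemma~\ref{lem:saddle}(3) gives $\ip{\nu}{\beta}\ge cD$ for every $\beta$. For $|f|\le k+1$ we have $\gamma=\nu+O(k)$, so $w(f)>0$. For $\alpha=e_i-e_j$,
\begin{equation}\label{eqn:ratio}
\frac{w(f+\mathbf{e}_\alpha)}{w(f)}=e^{-a_\alpha}\,\frac{\nu_i}{\gamma_i+\rho_i+1}\cdot\frac{\gamma_j+\rho_j}{\nu_j}\prod_{\beta\in\Phi}\Big(1+\frac{\ip{\alpha}{\beta}}{\ip{\gamma+\rho}{\beta}}\Big).
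\end{equation}
Uniformly in $f$, this is $e^{-a_\alpha}(1+O(k/n+1/D))=e^{-a_\alpha}(1+o(1/k))$.

Let $\xi(f)$ be the ratio \eqref{eqn:ratio} for $\alpha=\alpha_0$, and let $\xi^+(f)=\xi(f+\mathbf{e}_{\alpha_0})$. Then
$$\xi=1+o(1/k),\qquad\max\xi-\min\xi=O(k\tau),\qquad\xi^+\le\xi-c\tau .$$
To see the last inequality, replace $\gamma$ by $\gamma+\alpha_0$ in \eqref{eqn:ratio}. No factor increases, the first fraction drops by at least $c/n$, and the factor with $\beta=\alpha_0$ drops by at least $c/D^2$.

Let $\mathbb{E}$ denote the average over the slice $|f|=k-1$ with weights $w(f)$. Eventually
\begin{equation}\label{eqn:variance}
\mathbb{E}[\xi\xi^+]\le\mathbb{E}[\xi^2]-c\tau\le\mathbb{E}[\xi]^2+O(k^2\tau^2)-c\tau<\mathbb{E}[\xi]^2 .
\end{equation}
Let $\omega_j$ be the sum of $w(f)/S(k-1)$ over those $f$ with $|f|=j$ and $f_{\alpha_0}=0$. Separating these terms from the others gives
$$\frac{S(k)}{S(k-1)}=\mathbb{E}[\xi]+\omega_k,\qquad\frac{S(k+1)}{S(k-1)}=\mathbb{E}[\xi\xi^+]+(1+o(1/k))\,\omega_k+\omega_{k+1}.$$
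Counting each $f$ with $|f|=k+1$ once for each unit in each of its coordinates, we get
$$(k+1)\,\omega_{k+1}=\sum_{|f|=k,\ f_{\alpha_0}=0}\ \sum_{\alpha\ne\alpha_0}(f_\alpha+1)\frac{w(f+\mathbf{e}_\alpha)}{S(k-1)} .$$
By \eqref{eqn:ratio} this is at most $(k+N)(1+o(1/k))\max_{\alpha\ne\alpha_0}e^{-a_\alpha}\,\omega_k$. Since $ka_\alpha\to\infty$, eventually $\omega_{k+1}\le(1-1/k)\omega_k$. Combining this with \eqref{eqn:variance},
$$\frac{S(k+1)}{S(k-1)}<\mathbb{E}[\xi]^2+\Big(2-\frac1{2k}\Big)\omega_k\le\mathbb{E}[\xi]^2+2\,\mathbb{E}[\xi]\,\omega_k\le\Big(\frac{S(k)}{S(k-1)}\Big)^2.\qedhere$$
\end{proof}

\subsection{Low degrees}

\begin{prop}\label{prop:low}
Along any sequence of $\varepsilon$-balanced partitions with $\ell$ parts, and of degrees $d\ge1$ with $d=o(n)$, we eventually have $b_d^2>b_{d-1}b_{d+1}$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:low} applies to all degrees that occur below. It suffices to treat subsequences along which $d$ is constant or tends to infinity. For constant $d$ we have $b_d\sim n^d/d!$, so $b_d^2/(b_{d-1}b_{d+1})\to(d+1)/d$.

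Suppose $d\to\infty$. Choose $q>0$ so that the distribution $q^i/[\ell]_q$ on $\{0,\ldots,\ell-1\}$ has mean $d/n$, and let $\phi$ be its characteristic function. Then $q\sim d/n$, the variance is asymptotic to $q$, and the third absolute central moment is $O(q)$. Hence
$$e^{-iy\sqrt d}\,\phi(y/\sqrt d)^n\to e^{-y^2/2},\qquad|\phi(\vartheta)|^n\le e^{-cd\vartheta^2}\quad\text{for }|\vartheta|\le\pi,$$
where the second bound comes from the atoms at $0$ and $1$. By Lemma~\ref{lem:low},
$$T(j)\coloneqq\frac{\sqrt d\;b_{d+j}\,q^{d+j}}{[\ell]_q^{\,n}}=\frac{\sqrt d}{2\pi}\int_{-\pi}^{\pi}\phi(\vartheta)^ne^{-i(d+j)\vartheta}\prod_{h=1}^{\ell-1}(1-q^he^{ih\vartheta})\,d\vartheta .$$
The product tends to $1$ uniformly, and $\nabla^3$ multiplies the integrand by $O(|\vartheta|^3)$. By dominated convergence, Lemma~\ref{lem:transfer} applies with $\sigma=\sqrt d$ and $G$ the standard Gaussian density.
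\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:bulk}]
If no $K$ works, there is a sequence of $\varepsilon$-balanced $\lambda$ and indices $k<d_\lambda$ with $k\to\infty$ and $\bb_k^{\,2}\le\bb_{k-1}\bb_{k+1}$. As $\ell\le1/\varepsilon$, we may assume that $\ell$ is constant and that $(d_\lambda-k)/n$ converges. A zero limit contradicts Proposition~\ref{prop:low}.

Otherwise we are in the setting \eqref{eqn:setting}. By Proposition~\ref{prop:curved}, either Proposition~\ref{prop:flat} applies, or $G$ is curved and Theorem~\ref{thm:limit} lets us apply Lemma~\ref{lem:transfer}. In both cases $S(k)^2>S(k-1)S(k+1)$ along a subsequence, which contradicts \eqref{eqn:goal}.
\end{proof}

\section{The top degrees}\label{sec:top}

Take a sequence of $\varepsilon$-balanced partitions with $n\to\infty$. After passing to a subsequence, $\ell$ is constant, $\lambda_i/n\to p_i>0$, and each difference $\lambda_i-\lambda_{i+1}$ is constant or tends to infinity. We now form clusters by joining $i$ and $i+1$ when their difference is constant. Subtracting from each $\lambda_i$ the smallest part in its cluster gives a fixed dominant $\eta\in\ZZ^\ell$. Put
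$$H_\eta(t)\coloneqq\frac1{\dim V_\eta}\sum_k\dim M(\eta,k)\,t^k,$$
with $H_\eta=1$ if $\Phi_0=\emptyset$.

\begin{prop}\label{prop:top}
Coefficientwise, we have
\begin{equation}\label{eqn:top}
\sum_k\frac{\bb_k}{\bb_0}\,t^k\ \longrightarrow\ H_\eta(t)\prod_{e_i-e_j\in\Phi\setminus\Phi_0}\frac1{1-t\,p_j/p_i}.
\end{equation}
\end{prop}
\begin{proof}
Write $y_\alpha=p_j/p_i$ for $\alpha=e_i-e_j$. For fixed $f$, the product formula for $F$ gives
$$\frac{F(\lambda+\hat f)}{F(\lambda)}\to\frac{\Delta_0(\eta+\rho+\hat f)}{\Delta_0(\eta+\rho)}\prod_\alpha y_\alpha^{f_\alpha}.$$
Here $y_\alpha=1$ on $\Phi_0$, and $y$ is $W_0$-invariant on $\Phi\setminus\Phi_0$. So when we sum over $|f|=k$, the identity \eqref{eqn:average} lets us delete the roots outside $\Phi_0$ from the argument of $\Delta_0$. These roots then produce the geometric series. The roots in $\Phi_0$ produce $H_\eta$, by \eqref{eqn:broer} with $\varphi=1$.
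\end{proof}

\begin{eg}
For $\lambda=(2m,m,m)$ and $m\to\infty$ the clusters are $\{1\}$ and $\{2,3\}$, and the limit is
$$\frac{1+t}{(1-t)^2(1-t/2)^2}=1+4t+\frac{35}{4}t^2+\cdots .$$
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:unimodal} and \eqref{it:lc}]
Let $K_1$ be an integer for which \eqref{it:bulk} holds. If \eqref{it:unimodal} or \eqref{it:lc} fails for every $K$, we obtain a sequence of counterexamples of the form described above. For \eqref{it:lc} every constant difference must be $0$, so $\eta=0$.

Suppose that $\eta=0$. By \eqref{eqn:kostant}, the limit in \eqref{eqn:top} is a product of polynomials $[m]_t$ and at least $N\ge3$ geometric series. It is strictly log-concave by Fact~\ref{fact:series}. So eventually $\bb_k^{\,2}>\bb_{k-1}\bb_{k+1}$ for $1\le k<K_1$, and by \eqref{it:bulk} for all $1\le k<d_\lambda$. A positive log-concave sequence is unimodal, so these partitions are not counterexamples to either statement.

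Suppose that $\eta\ne0$, so that $\Phi_0\ne\emptyset$. The coefficients of $H_\eta$ are strictly increasing by Lemma~\ref{lem:increasing}, and this persists under multiplication by geometric series with positive ratios. So eventually $\bb_0<\bb_1<\cdots<\bb_{K_1}$. The sequence $\bb_{K_1-1},\bb_{K_1},\ldots,\bb_{d_\lambda}$ is positive and log-concave by \eqref{it:bulk}. Hence the whole sequence is unimodal, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Both families in (1) are $\varepsilon$-balanced for $\varepsilon=\lambda_\ell/n$, and in the first family every nonzero difference is at least $m$. For (2), the number of partitions of $n$ into $\ell$ parts has order $n^{\ell-1}$. Of these, $O(\varepsilon n^{\ell-1})$ are not $\varepsilon$-balanced, and $O(Kn^{\ell-2})$ have two parts differing by less than $K$. Let $n\to\infty$ and then $\varepsilon\to0$.
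\end{proof}

\section{The remaining partitions}\label{sec:further}

We end by explaining what it would take to remove the two hypotheses of Theorem~\ref{thm:main}.

\smallskip
\noindent\textit{Short rows.}
Fix a partition $\mu$ of $m$, and let $\lambda=(n-m,\mu_1,\mu_2,\ldots)$ with $n\to\infty$. In \eqref{eqn:formula}, a term that uses a root $e_1-e_j$ is $O(n^{m-1})$. Each other term, divided by $n^m/m!$, converges to the corresponding term for $\mu$. So for every $k$,
$$\bb_k(\lambda)/\bb_0(\lambda)\to\bb_k(\mu)/\bb_0(\mu).$$
Unimodality and log-concavity pass to limits. Either property, for all but finitely many partitions with $\ell+1$ parts, therefore implies the same property for every partition with $\ell$ parts.

\smallskip
\noindent\textit{Nearly equal rows.}
The condition on differences in Theorem~\ref{thm:main}\eqref{it:lc} was used only to ensure that $\eta=0$ in \eqref{eqn:top}. By Fact~\ref{fact:series}, a positive answer to the following question would remove it.

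\begin{question}
For $\Phi_0\ne\emptyset$ and every dominant $\eta\in\ZZ^\ell$, is the Hilbert function $k\mapsto\dim M(\eta,k)$ strictly log-concave?
\end{question}

\end{document}
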